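\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ent}{\mathrm{Ent}}
\newenvironment{proof}{\par\noindent{\em Proof.}}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
{\bf\Large Convergence to equilibrium and anomalous decay rates for nonlinear
non-local in time Fokker-Planck equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}

\begin{abstract}
We consider the Fokker-Planck equation for subdiffusive particles with a mean-field interaction.
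For every memory kernel of type $\mathcal{PC}$ we find a free energy with memory which decreases
along weak solutions. For a class of kernels containing the time-fractional, multi-term and
ultraslow cases we deduce that every solution converges to a single steady state. The interaction
may be any bounded, Lipschitz continuous, symmetric function, so phase transitions and continua
of steady states are allowed. In the time-fractional case of order $\alpha$ we also determine the
rate at a nondegenerate limit. The rate $t^{-\alpha}$ of the linear theory is replaced by
$t^{-\gamma}$, where $\Gamma(\alpha)\Gamma(1-\gamma)/\Gamma(\alpha-\gamma)=\kappa$ and
$\kappa\in(0,1)$ is an eigenvalue of the linearized interaction. We show that this exponent is
optimal for all $\alpha$ and $\kappa$, and that algebraic decay can fail altogether at a phase
transition.
\end{abstract}

\section{Introduction and main results}
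This paper is about the behaviour as $t\to\infty$ of probability densities $u=u(t,x)$ which
solve the nonlinear Fokker-Planck equation with memory
\begin{equation}\label{eq}
\partial_t u=\nabla\cdot\Big(\nabla v+v\,\nabla\Big[V+\int_\Omega W(\cdot,y)u(t,y)\,\dif y\Big]\Big),
\qquad v=\partial_t(l\ast u),
\end{equation}
for $t>0$ and $x\in\Omega$, with $u|_{t=0}=u_0$. Here $\Omega$ is $\R^d$ or the torus
$(\R/2\pi\mathbb{Z})^d$, $V$ is an external potential, $W$ is an interaction potential, and $\ast$
is convolution in time over $(0,t)$. The kernel $l$ belongs to a pair $(k,l)$ {\em of type
$\mathcal{PC}$}. This means that $k,l\in L^1_{loc}([0,\infty))$, that $k$ is nonnegative and
nonincreasing, and that $(k\ast l)(t)=1$ for all $t>0$. The model case is the
{\em time-fractional} one,
\begin{equation}\label{frac}
(k,l)=(g_{1-\alpha},g_\alpha),\qquad g_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad 0<\alpha<1,
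\end{equation}
in which $v$ is the Riemann-Liouville derivative $\partial_t^{1-\alpha}u$.

If $W=0$, convolution with $k$ turns \eqref{eq} into the linear equation
\begin{equation}\label{lin}
\partial_t\big(k\ast[u-u_0]\big)=\nabla\cdot(\nabla u+u\nabla V).
\end{equation}
Kemppainen and Zacher \cite{KZ} carried the entropy method over to \eqref{lin}. For
$\nabla^2V\ge\lambda I$ they bounded the relative entropy of a smooth solution by
$s_{2\lambda}(t)$ times its initial value, where the {\em relaxation function} $s_c$ solves
$s_c+c\,l\ast s_c=1$. In the case \eqref{frac} they obtained the optimal rate $t^{-\alpha}$ in a
weighted $L^2$ norm. Thus the potential affects the constant in the decay estimate but not the
exponent.

When the particles interact, the force depends on time and the position of the memory operator
matters. Continuous time random walks in a time-dependent field are governed by an equation with
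the memory inside the flux, as in \eqref{eq}, see \cite{HLS}. Inserting such a field into
\eqref{lin} gives a different equation, which lacks this interpretation \cite{HPGH,SF}. Models
with the structure of \eqref{eq} have been derived for chemotaxis \cite{LH} and for adhesion and
volume filling \cite{SF}. For a prescribed force and the kernels \eqref{frac}, well-posedness on
bounded time intervals is studied in \cite{MMAK,Fr}. Much more is known when the memory stands
where it does in \eqref{lin}: see \cite{VZ08} for Lyapunov functions, \cite{VZ,Ka} for decay and
asymptotic profiles in nonlinear diffusion, and \cite{DJ} for a variational scheme. We know of no
published result on the long-time behaviour of \eqref{eq} in the presence of interaction.

Without memory, that is for $v=u$, \eqref{eq} is the McKean-Vlasov equation. Its theory rests on
the decrease of the free energy. We mention exponential convergence under convexity \cite{CMV},
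phase transitions \cite{CGPS} and local rates \cite{MR}. Convergence to a single steady state
without convexity was recently obtained in \cite{CJS}, under analyticity assumptions on the
potentials. For \eqref{eq}, the time derivative of the free energy pairs $u$ with its history $v$
and has no evident sign. We therefore ask whether there is an H-theorem for \eqref{eq}, whether
all solutions converge, and whether the rate $t^{-\alpha}$ persists. The first two answers are
positive and the third is negative.

We make two assumptions throughout.
\begin{itemize}
\item[(V)] $V\in C^2(\Omega)$, $\dif\mu=e^{-V}\dif x$ is a probability measure, and for some
$\lambda>0$
\[
\int f^2\log\frac{f^2}{\|f\|_2^2}\,\dif\mu\le\frac2\lambda\,\|\nabla f\|_2^2,\qquad
f\in\cV:=H^1(\mu).
\]
\item[(W)] $W:\Omega\times\Omega\to\R$ is bounded, symmetric, and Lipschitz continuous with
constant $L$.
\end{itemize}
The spaces $L^1$, $L^2$, their norms and the pairing $(\cdot,\cdot)$ refer to $\mu$. The
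logarithmic Sobolev inequality in (V) always holds on the torus. On $\R^d$ it holds if $V$ is a
bounded perturbation of a uniformly convex function \cite{BGL}.

We work with $\rho=ue^V$ and $\rho_0=u_0e^V$, which lie in the set $\cP$ of probability densities
with respect to $\mu$. Put $(Wf)(x)=\int W(x,y)f(y)\,\dif\mu(y)$ and
\[
\Ent(f)=\int f\log f\,\dif\mu,\qquad F(f)=\Ent(f)+\tfrac12(Wf,f),\qquad
G(f)=\frac{e^{-Wf}}{\int e^{-Wf}\dif\mu}.
\]
So $F$ is the usual free energy. A {\em steady state} is a fixed point $\rho_*\in\cP$ of $G$.
Relative entropy and relative Fisher information are denoted by
\[
H(f|g)=\int f\log\frac fg\,\dif\mu,\qquad
I(f|g)=\int_{\{f>0\}}\frac{|\nabla f-f\nabla\log g|^2}{f}\,\dif\mu .
\]

Our starting point is that $v(t)$ has mass $l(t)$, so that $p=ve^V/l$ has mass one, and that
$k\ast l=1$ makes $m_t(\dif r)=k(t-r)l(r)\,\dif r$ a probability measure on $(0,t)$. The relation
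$u=k\ast v$ then says that $\rho$ is an average of the past values of $p$:
\begin{equation}\label{M}
\rho=Mp,\qquad\mbox{where}\quad (Mf)(t)=\int_0^tf(r)\,m_t(\dif r)=\big(k\ast(lf)\big)(t).
\end{equation}
Accordingly, we call $\rho=Mp$ a {\em weak solution} if $p(t)\in\cP$ for a.a.\ $t$,
$\int_0^Tl\,\|p\|_\cV^2\,\dif t<\infty$ for all $T>0$, and
\begin{equation}\label{weak}
(\rho(t)-\rho_0,\eta)=-\int_0^tl(r)\int\big(\nabla p+p\nabla W\rho\big)(r)\cdot\nabla\eta\,\dif\mu\,\dif r
\end{equation}
for all $\eta\in\cV$ and a.a.\ $t>0$. For convergence we use the following condition.
\begin{itemize}
\item[(S)] $k$ is completely monotone, $k(t)\to0$ as $t\to\infty$, and there is $C_1>0$ such that
$(1\ast k)(t)\le C_1tk(t)$ for $t\ge1$.
\end{itemize}
It holds for the time-fractional, multi-term and distributed order kernels, see Example
\ref{ex}.

\begin{theorem}\label{main}
Let $(k,l)$ be of type $\mathcal{PC}$, assume (V) and (W), and let $\rho_0\in\cP\cap L^2$.

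{\bf Part A (H-theorem)} There is exactly one weak solution $\rho=Mp$, and
$p\in L^\infty((0,\infty);L^2)$. The free energy with memory
\[
\cF(t)=\int_0^t\Ent(p(r))\,m_t(\dif r)+\tfrac12(W\rho(t),\rho(t)),\qquad \cF(0)=F(\rho_0),
\]
satisfies $F(\rho(t))\le\cF(t)$ and
\begin{equation}\label{H}
\cF(t')+\int_t^{t'}\cD(r)\,\dif r\le\cF(t),\qquad0\le t<t'.
\end{equation}
Here, with the nonnegative measure $\nu=-\dif k$ on $(0,\infty)$,
\[
\cD(t)=l(t)\,I\big(p(t)\,|\,G(\rho(t))\big)+\int_{(0,t)}l(t-s)\,H\big(p(t-s)\,|\,p(t)\big)\,\nu(\dif s).
\]

{\bf Part B (general interaction)} If (S) holds, there is a steady state $\rho_*$ such that
$\rho(t)\to\rho_*$ in $L^1$ as $t\to\infty$. Moreover, for some $C,\vartheta>0$ and all large $t$,
\begin{equation}\label{lograte}
\|\rho(t)-\rho_*\|_1\le C\Big(\log\frac1{k(t)}\Big)^{-\vartheta}.
\end{equation}

{\bf Part C (convex interaction energy)} Suppose that $l$ is nonincreasing and that $(Wf,f)\ge0$
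whenever $\int f\,\dif\mu=0$. Then there is exactly one steady state $\rho_*$, and with
$\lambda_W=\lambda e^{\inf W-\sup W}$ we have
\begin{equation}\label{convex}
H(\rho(t)|\rho_*)\le F(\rho(t))-F(\rho_*)\le s_{2\lambda_W}(t)\big(F(\rho_0)-F(\rho_*)\big),\qquad t>0.
\end{equation}
\end{theorem}

Part B requires no convexity, smallness or analyticity of $W$, and no information on the set of
steady states. For $W=0$, \eqref{convex} is the estimate of \cite{KZ} for the Boltzmann entropy.

We turn to the precise rate in Part B. Given a steady state $\rho_*$, let
$\dif\mu_*=\rho_*\dif\mu$, let $\cH$ be the space of functions in $L^2(\mu_*)$ with mean zero, and
put
\[
Kf=-W(\rho_*f)+\int W(\rho_*f)\,\dif\mu_*,\qquad f\in\cH.
\]
The operator $K$ is compact and self-adjoint, and $\mathrm{Id}-K$ is the Hessian of $F$ at
$\rho_*$. We call $\rho_*$ {\em nondegenerate} if $1$ is not an eigenvalue of $K$. Eigenvalues
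larger than $1$ are allowed, so $\rho_*$ may be a saddle point.

\begin{theorem}\label{rate}
{\bf (fractional dynamics)} In Part B of Theorem \ref{main}, let $(k,l)$ be given by
\eqref{frac} and suppose that the limit $\rho_*$ is nondegenerate. Let $\kappa$ be the largest
point of the spectrum of $K$ in $[0,1)$.

(i) If $\kappa>0$, let $\gamma$ be the unique solution in $(0,\alpha)$ of
\begin{equation}\label{gamma}
\frac{\Gamma(\alpha)\Gamma(1-\gamma)}{\Gamma(\alpha-\gamma)}=\kappa .
\end{equation}
Then there is $\varphi\in\ker(K-\kappa)$ such that
\[
t^\gamma\big(\rho(t)-\rho_*\big)\to\rho_*\varphi\quad\mbox{in }L^2\mbox{ as }t\to\infty .
\]

(ii) If $\kappa=0$, then $\|\rho(t)-\rho_*\|_2=O(t^{-\beta})$ for every $\beta<\alpha$.
\end{theorem}

As $\kappa$ increases from $0$ to $1$, the exponent $\gamma$ decreases from $\alpha$ to $0$. So
the strength of the interaction enters the {\em exponent}, which has no analogue for \eqref{lin}.
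The profile $\varphi$ can vanish for particular solutions, for instance stationary ones. Theorem
\ref{opt} shows that for each pair $(\alpha,\kappa)\in(0,1)^2$ there are solutions with
$\varphi\ne0$. It also shows that at a degenerate steady state \eqref{lograte} cannot in general be
improved to any algebraic rate.

The proof of Part A rests on a version of the fundamental identity of \cite{VZ,KZ} with the weight
$l$. The division by $l$ is in the spirit of the general relative entropy method \cite{MMP}; see
\cite{BLM} for that method in a subdiffusive renewal equation. In Part B the key point is that the
second term of $\cD$ controls the gap $\cF-F(\rho)$ on the time scale $\log(1/k(t))$. This makes
the method of {\L}ojasiewicz and Simon \cite{Si,Ch} applicable, in the discrete form of
\cite{AB}. That method was combined with memory functionals in \cite{VZ08}, in a Hilbert space
setting. The reason behind Theorem \ref{rate} is that $p\approx G(\rho)$ for large $t$, so that
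$\rho\approx M[G(\rho)]$, which is a renewal equation in $\log t$. A comparable averaging in
logarithmic time is known for self-interacting diffusions \cite{BR}.

Section 2 provides the tools and Section 3 the proof of Theorem \ref{main}. Examples and the proof
of Theorem \ref{rate} follow in Section 4, and optimality is shown in Section 5.

\section{Preliminaries}
Functions of time, including constants, are extended by zero to $t<0$. Differential inequalities
in time are meant in the sense of distributions on $\R$. They thus contain the initial condition,
and they may be convolved with nonnegative kernels. The letters $c,C$ denote positive constants
which may change from line to line.

\subsection{Kernels of type $\mathcal{PC}$ and the averages $M$}
For $c\ge0$ let $r_c$ solve $r_c+c\,l\ast r_c=l$. We use the following standard facts, see
\cite{CN,Pr,VZ}. The functions $l,r_c,s_c$ are nonnegative, and
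$s_c=k\ast r_c=1-c\,(1\ast r_c)$. The Yosida kernels $h_n=nr_n$ and $k_n=ns_n=k\ast h_n$ satisfy
\begin{equation}\label{yos}
\int_0^\infty h_n\,\dif t\le1,\qquad\partial_t(k_n\ast f)=n(f-h_n\ast f),\qquad n(l-h_n\ast l)=h_n .
\end{equation}
Finally, $h_n\ast f\to f$ in $L^1((0,T);X)$ for all $f$ in this space and every Banach space $X$.
In particular $k_n\to k$ in $L^1(0,T)$, so the measures $nh_n(s)\,\dif s=-\dif k_n$ converge
vaguely to $\nu$ on $(0,\infty)$.

We have $l>0$ a.e. Indeed, $l$ dominates all convolution powers of $r_1$, hence those of the
continuous function $f=\min\{r_1,1\}\ast\min\{r_1,1\}$. Since $(k\ast r_1)(0+)=1$, the open set
$\{f>0\}$ accumulates at $0$. So every $t>0$ is a finite sum of its elements, and some convolution
power of $f$ is positive near $t$.

For $t<t'$ we have $m_{t'}\le m_t$ on $(0,t)$. Therefore $m_t-m_{t'}$ has total variation
$2-2m_{t'}((0,t))$, which tends to zero as $t\uparrow t'$ or $t'\downarrow t$, by monotone
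convergence. Hence $Mf$ is continuous on $(0,\infty)$ whenever $f$ is bounded.

\begin{lemma}\label{comp}
Let $ly,lf\in L^1_{loc}([0,\infty))$, $y_0\in\R$ and $c\ge0$. If
$\partial_tM[y-y_0]+c\,ly\le lf$, then $ly\le y_0r_c+r_c\ast(lf)$ a.e.
\end{lemma}
\begin{proof}
Convolve with $r_c$ and use
$r_c\ast\partial_tM[y-y_0]=\partial_t(s_c\ast(ly))-y_0r_c=ly-c\,r_c\ast(ly)-y_0r_c$.
\end{proof}

\subsection{The weighted fundamental identity}
For a Hilbert space $X$, let $L^2_l(X)$ consist of the functions which belong to
$L^2((0,T),l\,\dif t;X)$ for all $T$. Put $P_nf=l^{-1}h_n\ast(lf)$. Since $h_n\ast l\le l$, the
Cauchy-Schwarz inequality gives
\begin{equation}\label{Pn}
l\,\|P_nf\|_X^2\le h_n\ast\big(l\,\|f\|_X^2\big).
\end{equation}
Thus $P_n$ is a contraction on $L^2((0,T),l\,\dif t;X)$. For bounded $f$, the functions $P_nf$ are
uniformly bounded and converge to $f$ in $L^1((0,T),l\,\dif t;X)$. By density, $P_nf\to f$ in
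$L^2_l(X)$ for every $f\in L^2_l(X)$.

Let $\psi\in C^1(\R)$ be convex with Lipschitz continuous derivative. For $f,g\in L^2$ set
\[
\Psi(f)=\int\psi(f)\,\dif\mu,\qquad\Psi(f|g)=\Psi(f)-\Psi(g)-(\psi'(g),f-g)\ge0 .
\]
By \eqref{yos}, for a function $f$ of time and a constant $f_0$,
\[
\partial_t\big(k_n\ast(l[f-f_0])\big)(t)=h_n(t)[f(t)-f_0]+\int_0^tl(t-s)[f(t)-f(t-s)]\,nh_n(s)\,\dif s .
\]
Let $p\in L^2_l(L^2)$ and $p_0\in L^2$. Applying this formula to $p$ and to $\Psi(p)$, we obtain
for a.a.\ $t$
\begin{equation}\label{FI}
\begin{split}
\Big(\psi'(p),\,\partial_t\big(k_n\ast(l[p-p_0])\big)\Big)
&=\partial_t\big(k_n\ast(l[\Psi(p)-\Psi(p_0)])\big)+h_n(t)\Psi(p_0|p(t))\\
&\quad+\int_0^tl(t-s)\Psi\big(p(t-s)|p(t)\big)\,nh_n(s)\,\dif s .
\end{split}
\end{equation}

\begin{lemma}\label{fund}
Let $p\in L^2_l(\cV)$, $g\in L^2_l(\cV')$ and $p_0\in L^2$ satisfy $Mp=p_0+1\ast(lg)$. Then
\[
\partial_tM[\Psi(p)-\Psi(p_0)]+\int_{(0,t)}l(t-s)\Psi\big(p(t-s)|p(t)\big)\,\nu(\dif s)
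\le l\,\langle g,\psi'(p)\rangle .
\]
\end{lemma}
\begin{proof}
Convolving the equation with $h_n$ and differentiating gives
$\partial_t(k_n\ast(l[p-p_0]))=lP_ng$. As $\psi'(p)\in L^2_l(\cV)$, the left-hand side of
\eqref{FI} tends to $l\langle g,\psi'(p)\rangle$ in $L^1_{loc}$. On the right, the first term
converges in distributions and the second is nonnegative. Tested with
$0\le\zeta\in C_c^\infty(\R)$, the third term becomes $\int_0^\infty J(s)\,nh_n(s)\,\dif s$, where
\[
J(s)=\int_0^\infty\zeta(r+s)\,l(r)\,\Psi\big(p(r)|p(r+s)\big)\,\dif r\ge0 .
\]
Translation is continuous for local convergence in measure, so $J$ is lower semicontinuous by
Fatou's lemma. Vague convergence now yields $\liminf_n\int J\,nh_n\,\dif s\ge\int J\,\dif\nu$.
\end{proof}

The same proof applies when $\mu$ is replaced by $\mu_*$.

\subsection{Entropy inequalities and a gradient inequality}
We have $\|Wf\|_\infty\le C\|f\|_1$ and $\|\nabla Wf\|_\infty\le L\|f\|_1$. By the
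Arzel\`a-Ascoli theorem and dominated convergence, $W$ is compact on $L^1$ and $G(\cP)$ is
relatively compact in $L^1$. So steady states exist, by Schauder's theorem.

The functions $g\in G(\cP)$ are Lipschitz continuous and lie between two fixed positive constants.
By the Holley-Stroock perturbation lemma \cite[Section 5.1]{BGL}, $g\mu$ satisfies the inequality
in (V) with constant $\lambda_W$. Hence it satisfies the Poincar\'e inequality with spectral gap
$\lambda_W$, and
\begin{equation}\label{LSI}
2\lambda_WH(f|g)\le I(f|g),\qquad f\in\cP\cap\cV,\ g\in G(\cP).
\end{equation}
We also use the Hellinger distance $d_H(f,g)=\|\sqrt f-\sqrt g\|_2$ on $\cP$ and the classical
inequalities
\begin{equation}\label{hell}
\|f-g\|_1\le2d_H(f,g)\le2\sqrt{H(f|g)}.
\end{equation}

\begin{lemma}\label{loj}
Let $\rho_*$ be a steady state and $C_0>0$. There are $\theta\in(0,\frac13]$ and
$\varepsilon_0,C>0$ such that
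\[
|F(f)-F(\rho_*)|\le C\,d_H(f,G(f))^{1/(1-\theta)}
\]
for all $f\in\cP$ with $\|f\|_2\le C_0$ and $\|f-\rho_*\|_1<\varepsilon_0$.
\end{lemma}
\begin{proof}
We have $F(f)=H(f|G(f))+E(f)$, where
\[
E(f)=-\tfrac12(Wf,f)-\log\int e^{-Wf}\,\dif\mu .
\]
Put $g=G(f)$ and $y=f/g$. The inequality $y\log y-y+1\le C(\sqrt y-1)^2(1+y^{1/4})$ and H\"older's
inequality give
\[
H(f|g)\le C\,d_H(f,g)^{3/2}\Big(\int(\sqrt y-1)^2(1+y^{1/4})^4g\,\dif\mu\Big)^{1/4}
\le C\,d_H(f,g)^{3/2}.
\]

To treat $E$ we use the Lyapunov-Schmidt reduction of \cite{Si,Ch}. Since $W:L^1\to L^\infty$ is
bounded, $E$ and $\cN(f):=f-G(f)$ are real analytic on all of $L^1$. By the symmetry of $W$,
$E'(f)h=-(\cN(f),Wh)$, so $\|E'(f)\|\le C\|\cN(f)\|_1$. The operator
$G'(\rho_*)h=-\rho_*(Wh-(Wh,\rho_*))$ is compact on $L^1$. Hence there is an operator $Q$ of finite
rank such that $\cN'(\rho_*)+Q$ is invertible. The map $f\mapsto\cN(f)+Q(f-\rho_*)$ then has an
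analytic local inverse $\Theta$ with $\Theta(0)=\rho_*$.

For $f$ near $\rho_*$ put $\tilde f=\Theta(Q(f-\rho_*))$. Then
$\|f-\tilde f\|_1\le C\|\cN(f)\|_1$. So $\|E'\|\le C\|\cN(f)\|_1$ on the segment from $f$ to
$\tilde f$, and
\[
|E(f)-E(\tilde f)|\le C\|\cN(f)\|_1^2 .
\]
The restriction $\phi$ of $E\circ\Theta$ to the range of $Q$ is an analytic function of finitely
many variables. {\L}ojasiewicz's inequality states that
$|\phi-\phi(0)|^{1-\theta}\le C|\nabla\phi|$ near $0$ for some $\theta>0$, and we may take
$\theta\le\frac13$. Thus $|E(\tilde f)-E(\rho_*)|^{1-\theta}\le C\|\cN(f)\|_1$. Since
$E(\rho_*)=F(\rho_*)$ and $1/(1-\theta)\le\frac32$, the three estimates and \eqref{hell} prove the
lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Part A - existence and uniqueness}
For a measurable vector field $b=b(t,x)$ with $|b|\le L$, define $\cA_b(t):\cV\to\cV'$ by
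$\langle\cA_bf,\eta\rangle=\int(\nabla f+fb)\cdot\nabla\eta\,\dif\mu$. Then
\begin{equation}\label{gard}
2\langle\cA_bf,f\rangle\ge\|\nabla f\|_2^2-L^2\|f\|_2^2 .
\end{equation}

\begin{lemma}\label{linear}
There is a unique $p\in L^2_l(\cV)$ with $Mp=\rho_0-1\ast(l\cA_bp)$. For a.a.\ $t$ it satisfies
$p(t)\in\cP$ and $\|p(t)\|_2\le C_0$, where $C_0$ depends only on $\lambda$, $L$ and
$\|\rho_0\|_2$. If $\tilde p$ is the solution for another such field $\tilde b$, then
\begin{equation}\label{stab}
M\big[\|p-\tilde p\|_2^2\big](t)\le C_T\int_0^tl(r)\,\|b(r)-\tilde b(r)\|_\infty^2\,\dif r,\qquad0<t<T.
\end{equation}
\end{lemma}
\begin{proof}
{\em Existence.} We regularize the kernel as in \cite{Za}. Let $\hat l$ be the Laplace transform
of $l$, and fix $\omega>0$ with $1/\hat l(\omega)>L^2+1$. For large $n$,
\[
c_n:=\omega\hat k_n(\omega)=\frac n{1+n\hat l(\omega)}\ge L^2+1 .
\]
Let $\mathbb{H}$ and $\mathbb{V}$ be the $L^2$ spaces over $((0,\infty),e^{-\omega t}l\,\dif t)$
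with values in $L^2$ and $\cV$, respectively. By \eqref{Pn}, $P_n$ is bounded on $\mathbb{H}$.
Take $\psi(y)=y^2$ in \eqref{FI} and integrate against $e^{-\omega t}$. This gives
\[
2\big(n(1-P_n)(f-f_0),f\big)_{\mathbb{H}}\ge c_n\big(\|f\|_{\mathbb{H}}^2-\hat l(\omega)\|f_0\|_2^2\big),
\qquad f\in\mathbb{H},\ f_0\in L^2 .
\]
With $f_0=0$, this inequality, \eqref{gard} and the Lax-Milgram lemma show that
\[
n(1-P_n)(p_n-\rho_0)+\cA_bp_n=0
\]
has a solution $p_n\in\mathbb{V}$. With $f_0=\rho_0$ they give
$\|p_n\|_{\mathbb{V}}\le\|\rho_0\|_2$. The equation can be written as
$k_n\ast(l[p_n-\rho_0])=-1\ast(l\cA_bp_n)$, so any weak limit point of $(p_n)$ is a solution.

{\em Uniqueness and stability.} Let $y=\|p-\tilde p\|_2^2$. Lemma \ref{fund} with $\psi$ the square
function and Young's inequality yield
\[
\partial_tMy\le L^2ly+f,\qquad f=l\,\|\tilde p\|_2^2\,\|b-\tilde b\|_\infty^2 .
\]
Since $1\ast(ly)=l\ast My$, integration gives $My\le L^2\,l\ast My+1\ast f$. Iterating this
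Volterra inequality, we find $My\le C_T\,(1\ast f)$ on $(0,T)$. For $b=\tilde b$ it follows that
$y=0$. In general we obtain \eqref{stab} once the bound by $C_0$ is known.

{\em Positivity and mass.} The same argument with $\psi(\xi)=\min\{\xi,0\}^2$, applied to $p$
itself, shows that $p\ge0$. Testing the equation with $1$ gives $M[(p,1)-1]=0$, hence $(p,1)=1$.

{\em The uniform bound.} Let $y=\|p\|_2^2$ and $y_0=\|\rho_0\|_2^2$. Jensen's inequality for the
probability measure $y^{-1}p^2\dif\mu$ and $\|p\|_1=1$ give
$\int p^2\log(p^2/y)\,\dif\mu\ge y\log y$. By Lemma \ref{fund}, \eqref{gard} and (V),
\[
\partial_tM[y-y_0]\le ly\big(L^2-\tfrac\lambda2\log y\big)\le l\,(C-y).
\]
Lemma \ref{comp} now yields $ly\le y_0r_1+C(l-r_1)\le\max\{y_0,C\}\,l$.
\end{proof}

Fix $T>0$. Consider the set of measurable $p:(0,T)\to\cP$ with $\|p(t)\|_2\le C_0$, equipped with
the metric $\sup_{t<T}M[\|p-\tilde p\|_2^2](t)^{1/2}$. A Cauchy sequence converges in
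$L^2((0,T),l\,\dif t;L^2)$, because $1\ast(ly)=l\ast My$, and then also in the metric, by Fatou's
lemma. So this space is complete.

Let $\Phi p$ be the solution from Lemma \ref{linear} for $b=\nabla W(Mp)$, extended by zero for
$t\ge T$. Then $|b|\le L$ and $\|b-\tilde b\|_\infty^2\le L^2M[\|p-\tilde p\|_2^2]$. By
\eqref{stab} and induction, the square of the Lipschitz constant of $\Phi^j$ is at most
$(C_TL^2(1\ast l)(T))^j/j!$. Hence $\Phi$ has exactly one fixed point. By Lemma \ref{linear}, every
weak solution gives a fixed point. As $T$ is arbitrary, existence, uniqueness and the bound on $p$
follow. In particular $\rho$ and $\cF$ are continuous on $(0,\infty)$.

\subsection{Part A - the H-theorem}
Put $b=\nabla W\rho$ and $j=\nabla p+pb$. The function $\rho$ is locally absolutely continuous on
$[0,\infty)$ with values in $\cV'$, while $W\rho$ is bounded in $\cV$ and continuous for $t>0$. By
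symmetry, the increment of $(W\rho,\rho)$ between $t$ and $t'$ equals
$(\rho(t')-\rho(t),W\rho(t')+W\rho(t))$. Therefore
\begin{equation}\label{inter}
\tfrac12\partial_t\big[(W\rho,\rho)-(W\rho_0,\rho_0)\big]=-l\int j\cdot b\,\dif\mu .
\end{equation}
Apply Lemma \ref{fund} with $\psi_\varepsilon(y)=(y+\varepsilon)\log(y+\varepsilon)$ for $y\ge0$,
continued by its tangent for $y<0$, and add \eqref{inter}. The right-hand side of the resulting
inequality is
\[
-l\int j\cdot\Big(\frac{\nabla p}{p+\varepsilon}+b\Big)\dif\mu
=-l\int\frac{|j|^2}{p+\varepsilon}\,\dif\mu-l\int\frac{\varepsilon\,j\cdot b}{p+\varepsilon}\,\dif\mu .
\]
Let $\varepsilon\to0$, and note that $j=0$ a.e.\ on $\{p=0\}$. The first term tends to
$-l\,I(p|G(\rho))$ by monotone convergence, and the second tends to zero in $L^1_{loc}$ by
dominated convergence. On the left-hand side, $\Psi_\varepsilon(p)\to\Ent(p)$ boundedly, and
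$\liminf\Psi_\varepsilon(f|g)\ge H(f|g)$ for $f,g\in\cP\cap L^2$. By Fatou's lemma we arrive at
\begin{equation}\label{Hd}
\partial_t\big[\cF-F(\rho_0)\big]+\cD\le0 .
\end{equation}
Since $\cF$ is continuous on $(0,\infty)$, this implies \eqref{H}.

Let $S(t)=\cF(t)-F(\rho(t))$. Averaging $H(p(r)|g)=\Ent(p(r))-(p(r),\log g)$ over $r$, we find
\begin{equation}\label{var}
\int_0^tH(p(r)|g)\,m_t(\dif r)=S(t)+H(\rho(t)|g),\qquad g\in\cP .
\end{equation}
The choice $g=\rho(t)$ shows that $S\ge0$, which completes Part A. Together with \eqref{hell} it
also gives
\begin{equation}\label{spread}
\int_0^t\|p(r)-\rho(t)\|_1\,m_t(\dif r)\le2\sqrt{S(t)} .
\end{equation}

\subsection{Part B - general interaction}
Assume (S). Then $k$ decreases strictly from $\infty$ to $0$ and is log-convex, so $a:=-k'/k$ is
positive and nonincreasing. The kernel $l$ is completely monotone as well
\cite[Chapter 5, Theorem 5.4]{GLS}. In place of a bound for $\partial_t\rho$, we shall use the
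overlap of the measures $m_t$.

\begin{lemma}\label{kern}
There are $c,C>0$ such that the following holds whenever $2\le t\le t'$ and
$k(t')\ge e^{-2}k(t)$.
\begin{itemize}
\item[(i)] $l(t)\ge c\,a(t)$.
\item[(ii)] $m_{t'}((0,t))\ge c$.
\item[(iii)] $Mf(t)\le C(\varepsilon^c+\varepsilon^{-1}Mf(t'))$ if $0\le f\le2$ and
$1/t\le\varepsilon\le1/2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $t>1$ the function
\[
(\min\{k,k(1)\}\ast l)(t)=1-\int_0^1(k(s)-k(1))\,l(t-s)\,\dif s
\]
is nondecreasing. Differentiating its left-hand side, we obtain for $t\ge2$
\[
k(1)l(t)\ge\int_1^ta(s)k(s)l(t-s)\,\dif s\ge a(t)\Big(1-\int_0^1k(s)l(2-s)\,\dif s\Big).
\]
The last bracket equals $\int_1^2k(s)l(2-s)\,\dif s>0$.

(ii) Write $\bar k=1\ast k$. We have $t=(1\ast k\ast l)(t)\le\bar k(t)(1\ast l)(t)$. Hence
\[
m_{t'}((0,t))\ge k(t')(1\ast l)(t)\ge e^{-2}\,tk(t)/\bar k(t)\ge e^{-2}/C_1 .
\]

(iii) By (S), $(\log\bar k)'(s)\ge1/(C_1s)$ for $s\ge1$. So
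$\bar k(\varepsilon t)\le\varepsilon^{1/C_1}\bar k(t)\le2\varepsilon^{1/C_1}\bar k(t/2)$. Since
$l\bar k\le k\ast l=1$, we get
\[
m_t\big(((1-\varepsilon)t,t)\big)\le l(t/2)\,\bar k(\varepsilon t)\le2\varepsilon^{1/C_1}.
\]
For $r\le(1-\varepsilon)t$ we have
$k(t-r)\le\bar k(t)/(\varepsilon t)\le C_1k(t)/\varepsilon\le C_1e^2k(t'-r)/\varepsilon$. These two
bounds give (iii).
\end{proof}

{\em Step 1: a sequence of good times.} Put
\[
\delta(t)^2=S(t)+d_H\big(\rho(t),G(\rho(t))\big)^2 .
\]
On $(0,t)$ we have $\nu(\dif s)\ge a(t)k(s)\,\dif s$. Use \eqref{LSI} for the first term of $\cD$
and \eqref{var} with $g=p(t)$ for the second. For a.a.\ $t\ge2$ this yields
\begin{equation}\label{coerc}
\cD\ge2\lambda_W\,l\,H(p|G(\rho))+a\,\big(S+H(\rho|p)\big)\ge c\,a\,\delta^2 ,
\end{equation}
where the last step follows from Lemma \ref{kern}(i), \eqref{hell} and the triangle inequality for
$d_H$.

For large integers $j$ define $t_j\ge2$ by $k(t_j)=e^{-j}$, so that
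$\int_{t_j}^{t_{j+1}}a\,\dif t=1$. The function $\cF$ is nonincreasing and bounded below. Set
\[
e_j=\cF(t_j)-\lim_{t\to\infty}\cF(t),\qquad\Delta_j=(e_j-e_{j+1})^{1/2}.
\]
By \eqref{H} and \eqref{coerc} there are $\tau_j\in[t_j,t_{j+1}]$ with
$\delta(\tau_j)\le C\Delta_j$. Write $\rho_j=\rho(\tau_j)$.

The restriction of $m_{\tau_{j+1}}$ to $(0,\tau_j)$ lies below both $m_{\tau_j}$ and
$m_{\tau_{j+1}}$, and it has mass at least $c$ by Lemma \ref{kern}(ii). Integrate
$\|\rho_{j+1}-\rho_j\|_1\le\|\rho_{j+1}-p(r)\|_1+\|p(r)-\rho_j\|_1$ against this measure. By
\eqref{spread},
\begin{equation}\label{step}
\|\rho_{j+1}-\rho_j\|_1\le C(\Delta_j+\Delta_{j+1}).
\end{equation}

{\em Step 2: convergence along this sequence.} We have $\|\rho_j-G(\rho_j)\|_1\to0$, and $G(\cP)$
is relatively compact. So a subsequence of $(\rho_j)$ converges in $L^1$ to a steady state
$\rho_*$. Take $\theta$ and $\varepsilon_0$ from Lemma \ref{loj}. If
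$\|\rho_j-\rho_*\|_1<\varepsilon_0$, then
\[
|\cF(\tau_j)-F(\rho_*)|\le S(\tau_j)+|F(\rho_j)-F(\rho_*)|\le C\Delta_j^{1/(1-\theta)} .
\]
Along the subsequence this shows that $\lim\cF=F(\rho_*)$. For every $j$ as above it then gives
$e_{j+1}^{1-\theta}\le C\Delta_j$. By concavity of $y\mapsto y^\theta$,
\[
\Delta_{j+1}^2\le\theta^{-1}e_{j+1}^{1-\theta}\big(e_{j+1}^\theta-e_{j+2}^\theta\big)
\le C\Delta_j\big(e_{j+1}^\theta-e_{j+2}^\theta\big),
\]
and so $2\Delta_{j+1}\le\Delta_j+C(e_{j+1}^\theta-e_{j+2}^\theta)$.

Suppose that $\|\rho_j-\rho_*\|_1<\varepsilon_0$ for $J\le j\le J'$. Summation gives
$\sum_{j=J}^{J'+1}\Delta_j\le2\Delta_J+Ce_J^\theta\le Ce_J^\theta$. By \eqref{step},
\begin{equation}\label{length}
\sum_{j=J}^{J'}\|\rho_{j+1}-\rho_j\|_1\le C_2\,e_J^\theta ,
\end{equation}
with $C_2$ independent of $J$ and $J'$. Choose $J$ with
$\|\rho_J-\rho_*\|_1+C_2e_J^\theta<\varepsilon_0$. By induction,
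$\|\rho_j-\rho_*\|_1<\varepsilon_0$ for all $j\ge J$. Hence $\rho_j\to\rho_*$, and
$\|\rho_j-\rho_*\|_1\le C_2e_j^\theta$ for $j\ge J$.

The inequality $e_{j+1}^{2-2\theta}\le C(e_j-e_{j+1})$ now holds for all $j\ge J$. Distinguishing
the cases $e_{j+1}\le e_j/2$ and $e_{j+1}>e_j/2$, we see that
$e_{j+1}^{2\theta-1}-e_j^{2\theta-1}\ge c$ as long as $e_{j+1}>0$. Thus
$e_j^\theta\le Cj^{-\theta/(1-2\theta)}\le Cj^{-\theta}$.

{\em Step 3: all times.} Let $f(r)=\|p(r)-\rho_*\|_1$. By \eqref{spread} and Step 2,
$Mf(\tau_{j+1})\le Cj^{-\theta}$. Let $t\in[t_j,t_{j+1}]$. By (S), $1/t\le Ck(t)\le Ce^{-j}$. For
large $j$ we may therefore apply Lemma \ref{kern}(iii) with $t'=\tau_{j+1}$ and
$\varepsilon=j^{-\theta/2}$. It gives
\[
\|\rho(t)-\rho_*\|_1\le Mf(t)\le Cj^{-\vartheta}
\]
for some $\vartheta>0$. Since $j\ge\log(1/k(t))-1$, this is \eqref{lograte}.

\subsection{Part C - convex interaction energy}
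We adapt the argument of \cite{Chi,NWS} for the equation without memory. Let $\rho_*$ be a steady
state. Since $\log\rho_*+W\rho_*$ is constant,
\begin{equation}\label{breg}
F(f)-F(\rho_*)=H(f|\rho_*)+\tfrac12\big(W(f-\rho_*),f-\rho_*\big),\qquad f\in\cP .
\end{equation}
So $\rho_*$ is the unique minimizer of $F$. This gives uniqueness and the first inequality in
\eqref{convex}.

Put $\zeta=\rho-\rho_*$, $Z=(W\zeta,\zeta)$ and $Y=\cF-F(\rho_*)$. By \eqref{var} and
\eqref{breg}, $Y=M[H(p|\rho_*)]+\frac12Z$. Furthermore,
\begin{equation}\label{three}
H(p|G(\rho))=H(p|\rho_*)+(W\zeta,p-\rho_*)+H(\rho_*|G(\rho)).
\end{equation}
We have $l\,H(p|\rho_*)=\partial_t(l\ast M[H(p|\rho_*)])$ and
$l(p-\rho_*)=\partial_t(l\ast\zeta)$.

The pair $(l,k)$ is also of type $\mathcal{PC}$. Let $\tilde h_n$ and $l_n=l\ast\tilde h_n$ be its
Yosida kernels. From \eqref{yos} and $2(W\zeta(t),\zeta(r))\le Z(t)+Z(r)$ we get
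\[
\big(W\zeta,\tilde h_n\ast\partial_t(l\ast\zeta)\big)=n\big(W\zeta,\zeta-\tilde h_n\ast\zeta\big)
\ge\tfrac12\partial_t(l_n\ast Z).
\]
Letting $n\to\infty$ gives $l\,(W\zeta,p-\rho_*)\ge\frac12\partial_t(l\ast Z)$. So \eqref{three}
implies $l\,H(p|G(\rho))\ge\partial_t(l\ast Y)$. By \eqref{Hd} and \eqref{LSI},
\[
\partial_t[Y-Y(0)]+2\lambda_W\,\partial_t(l\ast Y)\le0 .
\]
Convolution with $s_{2\lambda_W}$ yields $Y\le s_{2\lambda_W}Y(0)$. Since $F(\rho)\le\cF$, the
proof of Theorem \ref{main} is complete.

\section{Examples and proof of Theorem \ref{rate}}

\begin{example}\label{ex}
Mixtures of fractional kernels. {\em Let $\varpi\ne0$ be a finite nonnegative measure on $(0,1)$,
and let $k=\int g_{1-\alpha}\,\varpi(\dif\alpha)$. This includes \eqref{frac}, the multi-term case
and the distributed order kernels of ultraslow diffusion. The kernel $k$ is locally integrable and
completely monotone, with $k(0+)=\infty$ and $k(\infty)=0$. So it belongs to a pair of type
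$\mathcal{PC}$ \cite[Chapter 5, Theorem 5.4]{GLS}. Choose $\alpha_0<1$ with
$\varpi((0,\alpha_0])>0$. For $t\ge1$,
\[
(1\ast k)(t)=\int g_{2-\alpha}(t)\,\varpi(\dif\alpha)
\le C\int_{(0,\alpha_0]}g_{2-\alpha}(t)\,\varpi(\dif\alpha)\le\frac{C\,tk(t)}{1-\alpha_0}.
\]
Thus (S) holds. As $l$ is nonincreasing, these kernels are admissible in all parts of Theorem
\ref{main}.}
\end{example}

From now on $(k,l)$ is given by \eqref{frac}.

\subsection{The average $M$ in logarithmic time}
A change of variables gives
\[
Mf(e^\tau)=\int_0^\infty\mathfrak b(\xi)f(e^{\tau-\xi})\,\dif\xi,\qquad
\mathfrak b(\xi)=\frac{e^{-\alpha\xi}(1-e^{-\xi})^{-\alpha}}{\Gamma(\alpha)\Gamma(1-\alpha)} .
\]
For $\mathrm{Re}\,z<\alpha$, the beta integral and the binomial series show that
\[
\chi(z):=\int_0^\infty e^{z\xi}\,\mathfrak b(\xi)\,\dif\xi
=\frac{\Gamma(\alpha-z)}{\Gamma(\alpha)\Gamma(1-z)}=\sum_{j=0}^\infty\frac{c_j}{\alpha+j-z},
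\qquad c_j>0 .
\]
Hence $\chi(z)$ is real only for real $z$, and $\chi$ increases strictly from $1$ to $\infty$ on
$[0,\alpha)$. Equation \eqref{gamma} reads $\kappa\chi(\gamma)=1$, so it has exactly one solution.
If $\kappa=0$ we put $\gamma=\alpha$.

Let $|\cdot|$ be the norm of $L^2(\mu_*)$. For $0\le\beta<\alpha$ and $1\le N\le\infty$ we use the
weights and norms
\[
w(t)=\min\{1+t,N\}^\beta,\qquad\|f\|_w=\mathop{\rm ess\,sup}_{t>0}\,w(t)|f(t)| .
\]
All constants below are independent of $N$. Note that
\begin{equation}\label{weight}
w(e^\tau)\le\max\{1,e^{\beta\xi}\}\,w(e^{\tau-\xi}),\qquad\tau,\xi\in\R .
\end{equation}
In particular $\|Mf\|_w\le\chi(\beta)\|f\|_w$.

\begin{lemma}\label{wiener}
Let $\cH_1\subset\cH$ be a closed $K$-invariant subspace on which $K$ has no eigenvalue in
$[1/\chi(\beta),1]$. Then $\|f\|_w\le C\|f-KMf\|_w$ for all bounded measurable
$f:(0,\infty)\to\cH_1$.
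\end{lemma}
\begin{proof}
It suffices to treat $N<\infty$. On the spectral subspace for the eigenvalues of modulus less than
$1/\chi(\beta)$ we have $\|K\|\chi(\beta)<1$, and the claim follows by absorption.

The complement of this subspace has finite dimension. So it remains to consider scalar $f$, with
$K$ replaced by a real number $\kappa'\notin[1/\chi(\beta),1]$. By the properties of $\chi$, the
function $1-\kappa'\chi$ has no zero in the strip $0\le\mathrm{Re}\,z\le\beta$. Under this
condition the Wiener-Gelfand theorem for weighted convolution algebras \cite[Section 4.4]{GLS}
provides a resolvent: there is a kernel $\varrho$ on $\R$ with
\[
\int_\R\max\{1,e^{\beta\xi}\}\,|\varrho(\xi)|\,\dif\xi<\infty,\qquad
(\delta_0+\varrho)\ast(\delta_0-\kappa'\mathfrak b)=\delta_0 ,
\]
where $\delta_0$ is the Dirac measure and the convolution is taken over $\R$. In the variable
$\tau$ we thus have $f=(\delta_0+\varrho)\ast(f-\kappa'Mf)$, and \eqref{weight} gives the claim.
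\end{proof}

\subsection{Reduction to a renewal equation}
Let $\rho(t)\to\rho_*$ in $L^1$. Nondegeneracy is not used in this subsection. Write
\[
p=\rho_*(1+q),\qquad\rho=\rho_*(1+\sigma),\qquad\rho_0=\rho_*(1+\sigma_0).
\]
Then $q$ and $\sigma=Mq$ are bounded functions with values in $\cH$. Since
$\nabla\rho_*=-\rho_*\nabla W\rho_*$, equation \eqref{weak} becomes
\begin{equation}\label{pert}
\partial_t\int(\sigma-\sigma_0)\eta\,\dif\mu_*
=-l\int\big(\nabla q-(1+q)\nabla K\sigma\big)\cdot\nabla\eta\,\dif\mu_*,\qquad\eta\in\cV .
\end{equation}
Here $\|\nabla K\sigma\|_\infty\le L\|\rho-\rho_*\|_1\le L|\sigma|$.

\begin{lemma}\label{slave}
We have $\|q\|_w\le C\big(1+\sup_{t>0}w(t)\|\rho(t)-\rho_*\|_1\big)$. Moreover,
$\mathop{\rm ess\,sup}_{t>T}|q(t)|\to0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
Lemma \ref{fund} for $\mu_*$, Young's inequality and the Poincar\'e inequality give
\[
\partial_tM\big[|q|^2-|\sigma_0|^2\big]+\lambda_W\,l\,|q|^2\le C\,l\,\|\rho-\rho_*\|_1^2 .
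\]
By Lemma \ref{comp},
\begin{equation}\label{q}
l\,|q|^2\le|\sigma_0|^2r_{\lambda_W}+C\,r_{\lambda_W}\ast\big(l\,\|\rho-\rho_*\|_1^2\big).
\end{equation}
In terms of the Mittag-Leffler function,
$r_{\lambda_W}(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda_Wt^\alpha)$, and
$E_{\alpha,\alpha}(-y)=O(y^{-2})$ as $y\to\infty$ \cite{KST}. Hence
$r_{\lambda_W}(t)\le Cl(t)(1+t)^{-2\alpha}$. We claim that
\begin{equation}\label{conv}
\big(r_{\lambda_W}\ast[\,l\,(1+\cdot)^{-2\beta}]\big)(t)\le C\,l(t)(1+t)^{-2\beta}.
\end{equation}
For $t\le2$ this follows from $\lambda_Wr_{\lambda_W}\ast l\le l$. For $t>2$, the part of the
integral in which the argument of $l$ exceeds $t/2$ is handled by
$r_{\lambda_W}\in L^1(0,\infty)$. The other part is at most
\[
Ct^{-1-\alpha}\int_0^ts^{\alpha-1-\beta}\,\dif s\le Ct^{-1-\beta}\le Ct^{\alpha-1-2\beta}.
\]
The first assertion follows from \eqref{q} and \eqref{conv}, because $w(t)(1+t)^{-\beta}$ is
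nonincreasing. For the second, insert
$\|\rho(t)-\rho_*\|_1^2\le\varepsilon+C_\varepsilon(1+t)^{-\alpha}$ into \eqref{q} and use
\eqref{conv} with $\beta=0$ and $\beta=\alpha/2$.
\end{proof}

For $f\in\cH$ let $Bf\in\cH\cap\cV$ be the solution of
$\int\nabla Bf\cdot\nabla\eta\,\dif\mu_*=\int f\eta\,\dif\mu_*$, $\eta\in\cV$. By the Poincar\'e
inequality, $B$ is bounded and self-adjoint on $\cH$, and $|\nabla Bf|\le C|f|$. Define
$R(t)\in\cH$ by
\[
\int Rf\,\dif\mu_*=\int q\,\nabla K\sigma\cdot\nabla Bf\,\dif\mu_*,\quad f\in\cH,\qquad
\mbox{so that}\quad|R|\le C|q|\,|\sigma| .
\]
The choice $\eta=Bf$ in \eqref{pert} shows that $U=B\sigma$ is locally absolutely continuous on
$[0,\infty)$, with $U'=-l(q-K\sigma-R)$. Convolving with $k$, we obtain
\begin{equation}\label{ren}
\sigma-KM\sigma=\cR,\qquad\cR:=MR-k\ast U' .
\end{equation}

\begin{lemma}\label{rem}
The function $k\ast U'$ is bounded. With $\alpha_1=\frac12\min\{\alpha,1-\alpha\}$ we have
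\[
|(k\ast U')(t)|\le Ct^{-\alpha_1}\,\frac{1+\|\sigma\|_w}{w(t)}+Ct^{-\alpha},\qquad t\ge4 .
\]
\end{lemma}
\begin{proof}
Boundedness follows from $k\ast U'=-M[q-K\sigma-R]$. Integration by parts gives
\[
(k\ast U')(t)=\int_0^{\sqrt t}k(s)U'(t-s)\,\dif s+k(\sqrt t)\,U(t-\sqrt t)
+\int_{\sqrt t}^tk'(s)U(t-s)\,\dif s-k(t)U(0).
\]
Put $A=(1+\|\sigma\|_w)/w(t)$. By Lemma \ref{slave}, $|U|\le CA$ and $|U'|\le Ct^{\alpha-1}A$ on
$[t/2,t]$. So the first term is at most $Ct^{-(1-\alpha)/2}A$. The second term, and the part of
the third with $s<t/2$, are at most $Ct^{-\alpha/2}A$. What remains is $O(t^{-\alpha})$, since $U$
is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}
Let $0\le\beta<\gamma$ and $N<\infty$, so that $\|\sigma\|_w<\infty$. Let $\varepsilon>0$. By Lemma
\ref{slave}, $|R|\le\varepsilon|\sigma|$ for a.a.\ large $t$. On bounded time intervals $w$ is
bounded uniformly in $N$. Together with Lemma \ref{rem} and \eqref{weight}, this gives
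\[
\|\cR\|_w\le C\varepsilon\|\sigma\|_w+C_\varepsilon .
\]
Since $\rho_*$ is nondegenerate and $\kappa<1/\chi(\beta)$, Lemma \ref{wiener} applies to
\eqref{ren} with $\cH_1=\cH$. For small $\varepsilon$ we obtain $\|\sigma\|_w\le C$. Letting
$N\to\infty$ and using Lemma \ref{slave} again, we conclude that
\begin{equation}\label{almost}
|\sigma(t)|+|q(t)|\le C_\beta(1+t)^{-\beta}\quad\mbox{for a.a.\ }t>0\mbox{ and every }\beta<\gamma .
\end{equation}
As $\sigma$ is continuous, this proves (ii).

Now let $\kappa>0$, so that $\gamma<\alpha$. Use \eqref{almost} with $\beta$ so close to $\gamma$
that $2\beta>\gamma$ and $\beta+\alpha_1>\gamma$. The bound for $R$ and Lemma \ref{rem} then give
\[
|\cR(t)|\le C(1+t)^{-\beta'}\quad\mbox{for some }\beta'\in(\gamma,\alpha).
\]
Decreasing $\beta'$, we may assume that $\kappa$ is the only eigenvalue of $K$ in
$[1/\chi(\beta'),1]$. Let $\Pi$ be the orthogonal projection onto the finite-dimensional space
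$\ker(K-\kappa)$. Lemma \ref{wiener} with $\cH_1=\ker\Pi$ yields
$|\sigma-\Pi\sigma|=O(t^{-\beta'})$.

Since $\kappa<1$ and $\sigma$ is bounded, \eqref{ren} gives
$\Pi\sigma=\sum_{j\ge0}\kappa^jM^j\Pi\cR$. In logarithmic time this reads
\[
e^{\gamma\tau}\,\Pi\sigma(e^\tau)=\sum_{j\ge0}\big(\mathfrak b_\gamma^{\ast j}\ast y\big)(\tau),\qquad
\mathfrak b_\gamma(\xi)=\kappa e^{\gamma\xi}\,\mathfrak b(\xi),\quad
y(\tau)=e^{\gamma\tau}\,\Pi\cR(e^\tau).
\]
By \eqref{gamma}, $\mathfrak b_\gamma$ is a probability density on $(0,\infty)$ with finite mean
$\kappa\chi'(\gamma)$. The function $y$ is continuous and decays exponentially as
$\tau\to\pm\infty$, so it is directly Riemann integrable. By the key renewal theorem
\cite[Chapter XI]{Fe}, the sum converges as $\tau\to\infty$ to
\[
\varphi=\frac1{\kappa\chi'(\gamma)}\int_\R y(\tau)\,\dif\tau\in\ker(K-\kappa).
\]
Hence $t^\gamma\sigma(t)\to\varphi$ in $\cH$, which proves (i). \hfill$\square$

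\section{Optimality of the decay rate}
We consider the subdiffusive version of the noisy Kuramoto model,
\begin{equation}\label{kur}
\Omega=\R/2\pi\mathbb{Z},\qquad\dif\mu=\frac{\dif x}{2\pi},\qquad
W(x,y)=-2\kappa\cos(x-y),\qquad0<\kappa\le1 .
\end{equation}
For a steady state, the number $y=|\int e^{ix}\rho_*\,\dif\mu|$ solves
$y=I_1(2\kappa y)/I_0(2\kappa y)$, where $I_0,I_1$ are the modified Bessel functions. Their power
series show that $I_1(\xi)<\frac\xi2I_0(\xi)$ for $\xi>0$. So $y=0$, and $\rho_*=1$ is the only
steady state. By Theorem \ref{main}, all solutions converge to it. The only nonzero eigenvalue of
$K$ is $\kappa$, with eigenfunctions $\cos x$ and $\sin x$. The value $\kappa=1$ is the point of
the phase transition, cf.\ \cite{CGPS}.

\begin{theorem}\label{opt}
Assume \eqref{frac} and \eqref{kur}. Let $\rho_0\in\cP\cap L^2$ be even, with $(\rho_0,\cos)\ne0$.

(i) If $\kappa<1$ and $\gamma$ solves \eqref{gamma}, then $t^\gamma\|\rho(t)-1\|_1$ has a finite
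positive limit as $t\to\infty$.

(ii) If $\kappa=1$, then $\limsup_{t\to\infty}t^\beta\|\rho(t)-1\|_1=\infty$ for every $\beta>0$.
\end{theorem}
\begin{proof}
After a shift by $\pi$ if necessary, $X_0:=(\rho_0,\cos)>0$. By uniqueness, $\rho$ and $p$ are even
in $x$. Put $X=(\rho,\cos)$, so that $W\rho=-2\kappa X\cos x$ and $|X|\le\|\rho-1\|_1$. Testing
\eqref{weak} with $\cos x$ gives
\[
X'+\partial_t(l\ast X)=l\,\tilde\kappa X,\qquad\tilde\kappa(t)=2\kappa\,(p(t),\sin^2)\ge0,
\]
and $|\tilde\kappa-\kappa|\le2|q|$. Convolution with $s_1$ leads to
\begin{equation}\label{X}
X=X_0s_1+s_1\ast(l\,\tilde\kappa X).
\end{equation}
It is known that $s_1\ge k/(1+k)>0$, see \cite{VZ} or \cite[Section 2.1]{KZ}. So the continuous
function $X$ has no first zero, and $X>0$ on $[0,\infty)$.

Put $\gamma=0$ if $\kappa=1$, so that $\kappa\chi(\gamma)=1$ in both cases. We claim that
\begin{equation}\label{claim}
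|q(t)|\le C(1+t)^{-\beta}\mbox{ a.e.\ for some }\beta>0\quad\Longrightarrow\quad
X(t)\ge ct^{-\gamma}\mbox{ for }t\ge1 .
\end{equation}
Choose $0<\varepsilon\le\beta$ with $\alpha+\varepsilon<1$ and $\gamma+2\varepsilon<\alpha$. Since
$k/(1+k)\le k^{\varepsilon/\alpha}\le t^{-\varepsilon}$, there is $C\ge1$ such that
\[
s_1(t-r)\,\tilde\kappa(r)\,\mathbf{1}_{\{r\ge1\}}
\ge\kappa\,k(t-r)\big(1-(t-r)^{-\varepsilon}-Cr^{-\varepsilon}\big)\quad\mbox{for a.a.\ }r\in(0,t).
\]
Let $f(t)=t^{-\gamma}+t^{-\gamma-\varepsilon/2}$. Multiply by $l(r)f(r)$ and integrate. All the
resulting beta integrals converge by the choice of $\varepsilon$, and for $t\ge1$ we get
\[
\int_1^ts_1(t-r)\,l(r)\tilde\kappa(r)f(r)\,\dif r
\ge t^{-\gamma}+\kappa\chi\big(\gamma+\tfrac\varepsilon2\big)\,t^{-\gamma-\varepsilon/2}
-Ct^{-\gamma-\varepsilon}.
\]
As $\kappa\chi(\gamma+\frac\varepsilon2)>1$, there is $T>1$ such that the right-hand side exceeds
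$f(t)$ for $t\ge T$. Choose $c>0$ with $X>cf$ on $[1,T]$. At a first time $t>T$ with
$X(t)=cf(t)$, equation \eqref{X} would give $X(t)>cf(t)$. So there is no such time, and
\eqref{claim} follows.

If $\kappa<1$, the hypothesis of \eqref{claim} holds by \eqref{almost}. Hence $\varphi\ne0$ in
Theorem \ref{rate}, which proves (i). Let $\kappa=1$, and suppose that
$\|\rho(t)-1\|_1=O(t^{-\beta})$ for some $\beta\in(0,\alpha)$. Then the hypothesis of
\eqref{claim} holds by Lemma \ref{slave}, so $X(t)\ge c$ for $t\ge1$. This contradicts
$\rho(t)\to1$ and proves (ii).
\end{proof}

Thus, for a fixed order $\alpha$, every number in $(0,\alpha)$ occurs as the exact decay exponent
for a suitable coupling strength.

\begin{thebibliography}{99}
\footnotesize
\bibitem{AB} H. Attouch, J. Bolte: On the convergence of the proximal algorithm for nonsmooth
functions involving analytic features. Math. Program. 116 (2009).
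\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux: {\em Analysis and geometry of Markov diffusion
operators}. Springer, 2014.
\bibitem{BR} M. Bena\"im, O. Raimond: Self-interacting diffusions III: symmetric interactions.
Ann. Probab. 33 (2005).
\bibitem{BLM} H. Berry, T. Lepoutre, \'A. Mateos Gonz\'alez: Quantitative convergence towards a
self-similar profile in an age-structured renewal equation for subdiffusion. Acta Appl. Math. 145
(2016).
\bibitem{CGPS} J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis, A. Schlichting: Long-time behaviour
and phase transitions for the McKean-Vlasov equation on the torus. Arch. Ration. Mech. Anal. 235
(2020).
\bibitem{CMV} J. A. Carrillo, R. J. McCann, C. Villani: Kinetic equilibration rates for granular
media and related equations: entropy dissipation and mass transportation estimates. Rev. Mat.
Iberoamericana 19 (2003).
\bibitem{Ch} R. Chill: On the {\L}ojasiewicz-Simon gradient inequality. J. Funct. Anal. 201 (2003).
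\bibitem{Chi} L. Chizat: Mean-field Langevin dynamics: exponential convergence and annealing.
Trans. Mach. Learn. Res. (2022).
\bibitem{CJS} B. Choi, S. Jeong, G. Seo: Wasserstein-{\L}ojasiewicz inequalities and asymptotics of
McKean-Vlasov equation. arXiv:2511.23361.
\bibitem{CN} Ph. Cl\'ement, J. A. Nohel: Asymptotic behavior of solutions of nonlinear Volterra
equations with completely positive kernels. SIAM J. Math. Anal. 12 (1981).
\bibitem{DJ} M. H. Duong, B. Jin: Wasserstein gradient flow formulation of the time-fractional
Fokker-Planck equation. arXiv:1908.09055.
\bibitem{Fe} W. Feller: {\em An introduction to probability theory and its applications II}.
2nd ed., Wiley, 1971.
\bibitem{Fr} M. Fritz: Well-posedness and simulation of weak solutions to the time-fractional
Fokker-Planck equation with general forcing. arXiv:2307.16615.
\bibitem{GLS} G. Gripenberg, S.-O. Londen, O. Staffans: {\em Volterra integral and functional
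equations}. Cambridge University Press, 1990.
\bibitem{HPGH} E. Heinsalu, M. Patriarca, I. Goychuk, P. H\"anggi: Use and abuse of a fractional
Fokker-Planck dynamics for time-dependent driving. Phys. Rev. Lett. 99 (2007).
\bibitem{HLS} B. I. Henry, T. A. M. Langlands, P. Straka: Fractional Fokker-Planck equations for
subdiffusion with space- and time-dependent forces. Phys. Rev. Lett. 105 (2010).
\bibitem{Ka} M. Kametaka: Large-time behavior and asymptotic profiles for time-fractional nonlinear
diffusion equations via entropy methods. arXiv:2611.09858.
\bibitem{KZ} J. Kemppainen, R. Zacher: Long-time behaviour of non-local in time Fokker-Planck
equations via the entropy method. Math. Models Methods Appl. Sci. 29 (2019).
\bibitem{KST} A. A. Kilbas, H. M. Srivastava, J. J. Trujillo: {\em Theory and applications of
fractional differential equations}. Elsevier, 2006.
\bibitem{LH} T. A. M. Langlands, B. I. Henry: Fractional chemotaxis diffusion equations.
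Phys. Rev. E 81 (2010).
\bibitem{MMAK} W. McLean, K. Mustapha, R. Ali, O. Knio: Well-posedness of time-fractional
advection-diffusion-reaction equations. Fract. Calc. Appl. Anal. 22 (2019).
\bibitem{MMP} P. Michel, S. Mischler, B. Perthame: General relative entropy inequality: an
illustration on growth models. J. Math. Pures Appl. 84 (2005).
\bibitem{MR} P. Monmarch\'e, J. Reygner: Local convergence rates for Wasserstein gradient flows and
McKean-Vlasov equations with multiple stationary solutions. arXiv:2404.15725.
\bibitem{NWS} A. Nitanda, D. Wu, T. Suzuki: Convex analysis of the mean field Langevin dynamics.
Proc. AISTATS (2022).
\bibitem{Pr} J. Pr\"uss: {\em Evolutionary integral equations and applications}. Birkh\"auser,
1993.
\bibitem{Si} L. Simon: Asymptotics for a class of non-linear evolution equations, with applications
to geometric problems. Ann. of Math. 118 (1983).
\bibitem{SF} P. Straka, S. Fedotov: Transport equations for subdiffusion with nonlinear particle
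interaction. J. Theoret. Biol. 366 (2015); arXiv:1404.6869.
\bibitem{VZ08} V. Vergara, R. Zacher: Lyapunov functions and convergence to steady state for
differential equations of fractional order. Math. Z. 259 (2008).
\bibitem{VZ} V. Vergara, R. Zacher: Optimal decay estimates for time-fractional and other nonlocal
subdiffusion equations via energy methods. SIAM J. Math. Anal. 47 (2015).
\bibitem{Za} R. Zacher: Weak solutions of abstract evolutionary integro-differential equations in
Hilbert spaces. Funkcial. Ekvac. 52 (2009).
\end{thebibliography}
\end{document}
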